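\documentclass[11pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\MU}{\mathrm{MU}}
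\newcommand{\mot}{\mathrm{mot}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\hS}{\mathrm{hS}^1}
\newcommand{\tS}{\mathrm{tS}^1}
\newcommand{\tC}{\mathrm{tC}_p}
\newcommand{\cir}{\mathrm{S}^1}
\newcommand{\pc}{^{\wedge}_p}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{A motivic filtration on the topological cyclic homology of every connective commutative ring spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hahn--Raksit--Wilson used the even filtration to put convergent motivic filtrations, compatible with the cyclotomic Frobenius, on $\THH$, $\TC^-$, $\TP$, and $\TC$ of a chromatically quasisyntomic $\E_\infty$-ring. We extend these filtrations, with both properties, to all connective $\E_\infty$-rings. The even filtration itself cannot serve as the extension. At each prime $p$ we give a finite $\F_p$-algebra whose Frobenius does not preserve it, and an $\F_p$-algebra for which it does not converge to $\TC$. We also construct a variant of our filtration on $\THH$ and $\TC$ that recovers the Bhatt--Lurie filtration for all discrete commutative rings.
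\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The motivic filtrations of Bhatt--Morrow--Scholze \cite{BMS} break the topological cyclic homology of a $p$-quasisyntomic ring, and its relatives, into pieces described by prismatic and syntomic cohomology. Hahn--Raksit--Wilson \cite{HRW} carried this theory over to ring spectra by means of the \emph{even filtration}
\[
\fil^\star_\ev A=\lim_{A\to C,\ C\text{ even}}\tau_{\ge 2\star}C
\]
and its equivariant and cyclotomic variants. They prove two structural theorems about a connective $\E_\infty$-ring $R$. The resulting filtrations on $\THH(R)$, $\TC^-(R)$, $\TP(R)$, and $\TC(R)\pc$ converge \cite[Theorem 1.3.5]{HRW}. The Frobenius refines to a filtered map, whose equalizer with the canonical map is the filtration on $\TC(R)\pc$ \cite[Theorem 1.3.6]{HRW}.

Both theorems assume that $R$ is \emph{chromatically quasisyntomic}, meaning that $\MU_*R$ is even and quasisyntomic. This excludes all rings with odd $\MU$-homology, as well as singular discrete rings that are not local complete intersections. The authors ask whether an analog of the second theorem holds for a larger class of rings \cite[\S1.3]{HRW}.

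Here we remove the hypothesis from both theorems. This requires a change in the definition, and we prove that some change is unavoidable.

\subsection{The motivic filtration}

Call a map of $\E_\infty$-rings a \emph{surjection} if it is surjective on homotopy groups.

\begin{definition}\label{def:mot}
Let $R$ be a connective $\E_\infty$-ring, and let $E$ be one of $\THH$, $\TC^-$, $\TP$, or the $p$-completion of one of these. We set
\[
\fil^\star_\mot E(R)=\lim_{R\to B\twoheadleftarrow S}\tau_{\ge 2\star}E(B/S),
\]
where the limit runs over surjections $S\to B$ of connective even $\E_\infty$-rings equipped with a map $R\to B$.
\end{definition}

The relative theory $E(B/S)$ is not required to be even. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $R$ be any connective $\E_\infty$-ring and $p$ any prime.
\begin{enumerate}
\item For each $E$ as above, the filtered $\E_\infty$-ring $\fil^\star_\mot E(R)$ is complete, with underlying object $E(R)$.
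\item The Frobenius and canonical maps refine to natural maps of filtered $\E_\infty$-rings
\[
\varphi,\can:\fil^\star_\mot\TC^-(R)\pc\to\fil^\star_\mot\TP(R)\pc.
\]
Their equalizer $\fil^\star_\mot\TC(R)\pc$ is complete, with underlying object $\TC(R)\pc$.
\item The spectrum $\fil^n_\mot\THH(R)$ is $n$-connective and $\fil^n_\mot\TC(R)\pc$ is $(n-1)$-connective. The graded pieces have homotopy in degrees $[n,2n+1]$ and $[n-1,2n+1]$, respectively. In particular, these two motivic spectral sequences converge strongly.
\item If $R$ is chromatically quasisyntomic, then these filtrations and maps agree naturally with those of \cite{HRW}. For the $p$-complete theories it suffices that $R$ be chromatically $p$-quasisyntomic.
\end{enumerate}
\end{theorem}

\subsection{The even filtration outside the quasisyntomic case}

The definitions of \cite{HRW} make sense for any connective $R$, so one can ask whether their two theorems remain true as stated. We recall the definitions. The filtrations $\fil^\star_{\ev,\hS}A$ and $\fil^\star_{\ev,\tS}A$ are the limits of $\tau_{\ge2\star}C^{\hS}$ and $\tau_{\ge2\star}C^{\tS}$ over equivariant maps $A\to C$ with $C$ even. A subscript $p$ restricts to those $C$ that are $p$-complete with bounded $p$-power torsion. The filtration $\fil^\star_{\ev,p,\TC}A$ is the limit of
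\[
\fib\big(\varphi-\can:\tau_{\ge2\star}C^{\hS}\to\tau_{\ge2\star}C^{\tS}\big)
\]
over cyclotomic maps to such $C$, assumed bounded below.

Three of the four convergence statements survive.

\begin{theorem}\label{thm:even}
For any connective $\E_\infty$-ring $A$ with $\cir$-action, the underlying objects of $\fil^\star_\ev A$, $\fil^\star_{\ev,\hS}A$, and $\fil^\star_{\ev,\tS}A$ are $A$, $A^{\hS}$, and $A^{\tS}$.
\end{theorem}

The fourth does not, and neither does the theorem on the Frobenius.

\begin{theorem}\label{thm:counter}
Let $p$ be any prime.
\begin{enumerate}
\item There is a finite commutative $\F_p$-algebra $K$ such that no map of filtered spectra
\[
\fil^\star_{\ev,p,\hS}\THH(K)\to\fil^\star_{\ev,p,\tS}\THH(K)
\]
induces the Frobenius on underlying objects.
\item There is a discrete commutative $\F_p$-algebra $R$ such that the map
\[
\TC(R)\pc\to\colim\fil^\star_{\ev,p,\TC}\THH(R)
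\]
is not injective on $\pi_1$.
\end{enumerate}
\end{theorem}

\subsection{A derived variant}

For discrete rings that are not quasisyntomic there is already a motivic filtration, obtained by left Kan extension from polynomial rings \cite{Morin,BL,AMMN}. On $\TC^-$ it need not be exhaustive \cite[Example 6.2.10]{BL}, so no filtration satisfying Theorem~\ref{thm:main} can agree with it in general. On $\THH$ and $\TC$, however, it has a convergent common extension with the filtration of \cite{HRW}.

\begin{theorem}\label{thm:der}
Let $E$ be $\THH$ or $\TC(-)\pc$. There are a functor $\fil^\star_\der E$ from connective $\E_\infty$-rings to filtered $\E_\infty$-rings, and a natural map $\fil^\star_\der E\to\fil^\star_\mot E$, with the following properties.
\begin{enumerate}
\item The filtration $\fil^\star_\der E(R)$ is complete, and $\fil^n_\der E(R)\simeq E(R)$ for $n\le0$.
\item The map to $\fil^\star_\mot E(R)$ is an equivalence if $R$ is chromatically quasisyntomic. For $\TC$, chromatically $p$-quasisyntomic suffices.
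\item For every discrete commutative ring $R$, it is the motivic filtration of \cite{Morin,BL} on $\THH(R)$, respectively that of \cite[\S5]{AMMN} on $\TC(R)\pc$.
\end{enumerate}
\end{theorem}

The graded pieces of $\fil^\star_\der\TC(R)\pc$ thus define syntomic cohomology for all connective $\E_\infty$-rings, extending both existing definitions. We do not construct the corresponding Nygaard-complete filtrations on $\TC^-$ and $\TP$.

\subsection{Earlier work}

Wilson spaces, cyclotomic bases, and obstruction theory with even $\E_\infty$-cells are used here as in \cite[\S3]{HRW}. The even filtration of a general connective $\E_\infty$-ring has been studied in unpublished work of Burklund--Krause, whose connectivity bound is recorded in \cite[\S2.1]{AR}. The non-equivariant case of Theorem~\ref{thm:even} should be credited to them. Pstr\k{a}gowski \cite{Ps} defined an even filtration for $\E_1$-rings and obtained a vanishing line by attaching even cells to modules. Our \S\ref{sec:steep} is a multiplicative version of that argument. For chromatically $p$-quasisyntomic $R$, the lower bound for $\TC$ in Theorem~\ref{thm:main}(3) is due to Antieau--Riggenbach \cite{AR}, following \cite{AMMN} in the discrete case.

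Definition~\ref{def:mot} is modeled on the infinitesimal site and on descent from relative to absolute $\THH$, as in \cite{LW,AKN,HRW}. Stacky approaches to the even filtration appear in \cite{Gre} and in work in preparation of Devalapurkar--Hahn--Raksit--Yuan described in \cite{Dev}. We make no comparison with them. Our ring $K$ adapts an example of Koblitz on divided powers \cite[\S3]{BO}, and the mechanism is related to the $p$-torsion in $A_{\mathrm{crys}}$ noted in \cite[\S4.1]{SW}.

\subsection{Conventions}\label{sec:conv}

\begin{enumerate}
\item ``Ring'' means $\E_\infty$-ring unless we say discrete or speak of an $\F_p$-algebra. We write $\cE$ for the category of connective even rings. A spectrum is $c$-connective if $\pi_i=0$ for $i<c$. Cyclotomic structures are $p$-typical. References to \cite{HRW} follow the numbering of the revised version.
\item A map of discrete rings is \emph{quasismooth} if it is flat and its cotangent complex is a flat module. A discrete ring is \emph{$p$-quasisyntomic} if it has bounded $p$-power torsion and its cotangent complex over $\Z$ has $p$-complete Tor-amplitude in $[0,1]$. It is \emph{quasisyntomic} if it has bounded $p$-power torsion for all $p$ and this complex has Tor-amplitude in $[0,1]$. We apply these words to even rings through $\pi_*$. A ring $R$ is \emph{chromatically ($p$-)quasisyntomic} if $R\otimes\MU$ is even and ($p$-)quasisyntomic.
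\item A functor is \emph{initial} if restriction along it preserves limits. By Quillen's Theorem A, a cosimplicial object $X^\bullet:\Delta\to\cC$ is initial if $|\Map(X^\bullet,T)|$ is contractible for every $T\in\cC$. This holds if the matching maps of $\Map(X^\bullet,T)$ are surjective on $\pi_0$ \cite[\S6.5.3]{HTT}. In particular it holds for the \v{C}ech nerve of an object that maps to every object. The large limits and colimits that we use exist because we identify them with totalizations and geometric realizations.
\item For any diagram of spectra $Z_i$, the filtered spectrum $\lim_i\tau_{\ge2\star}Z_i$ is complete. The cofiber of its $n$th stage in $\lim_iZ_i$ is $(2n-1)$-truncated, so its underlying object is $\lim_iZ_i$.
\end{enumerate}

\section{Even cells}

In this section we study rings built from even cells. We show that they are quasismooth when they are even (\S\ref{sec:proj}), and we give a convergence criterion for cosimplicial cell attachments (\S\ref{sec:steep}).

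\subsection{Even projective rings}\label{sec:proj}

Write $\Sym(Y)$ for the free ring on a spectrum $Y$.

\begin{definition}
A map of rings is an \emph{even cell complex} if it is a transfinite composite of pushouts of augmentations $\Sym(Y)\to\Sph$, where $Y$ is a sum of spheres of odd dimension $\ge-1$. A ring $P$ is \emph{even projective} if it is even and $\Sph\to P$ is an even cell complex. Such rings are connective, and they span a full subcategory $\cP\subseteq\cE$.
\end{definition}

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Even cell complexes have the left lifting property against maps of rings with even fiber. In particular, this applies to surjections of even rings and to $C\to0$ for $C$ even.
\item Every $B\in\cE$ receives a surjection from an even projective ring.
\end{enumerate}
\end{lemma}

\begin{proof}
The obstruction to lifting $\Sym(Y)\to\Sph$ against $C\to D$ is a map $Y\to\fib(C\to D)$, which gives (1). For (2), start with a surjection onto $B$ from the free ring on a sum of even spheres. Attach cells along all odd homotopy classes, repeat countably often, and extend the map to $B$ using (1).
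\end{proof}

\begin{proposition}\label{prop:smooth}
An even cell complex $A\to P$ with $A,P\in\cE$ is quasismooth.
\end{proposition}

\begin{proof}
We may check this after localizing at a prime $\mathfrak p$ of $\pi_0P$. The local ring $\pi_0P_{\mathfrak p}$ is generated by units. Hence, by \cite[Theorem 3.1.2 and Propositions 3.1.3, 3.1.8]{HRW}, there are a weak product $W$ of Wilson spaces and a surjection
\[
Q=A\otimes\Sigma^\infty_+W\to P_{\mathfrak p},
\]
where $\pi_*Q$ is a localization of a polynomial $\pi_*A$-algebra on even generators.

Let $\mathfrak q\subseteq\pi_0Q$ be the preimage of the maximal ideal. By Lemma~\ref{lem:lift}, the map $P\to P_{\mathfrak p}$ lifts under $A$ to a map $P\to Q_{\mathfrak q}$. The lift sends elements outside $\mathfrak p$ to units, because $\pi_0Q_{\mathfrak q}\to\pi_0P_{\mathfrak p}$ is local. So $P_{\mathfrak p}$ is an $A$-algebra retract of $Q_{\mathfrak q}$, and quasismoothness passes to retracts.
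\end{proof}

\begin{corollary}\label{cor:tensor}
Let $P\in\cP$, and let $R$ be a connective ring with $\MU_*R$ even.
\begin{enumerate}
\item The ring $\pi_*P$ is quasismooth over $\Z$.
\item The ring $R\otimes P$ is even. It is ($p$-)quasisyntomic if $R$ is chromatically ($p$-)quasisyntomic.
\item If $R$ is even, then $R\to R\otimes P$ is quasismooth.
\item The category $\cP$ is closed under nonempty tensor products.
\end{enumerate}
\end{corollary}

\begin{proof}
If $C$ is complex orientable, then $\MU_*C\cong\pi_*C[b_1,b_2,\dots]$, so $\pi_*C$ is a retract of the ring $\MU_*C$. This applies to $P$ and to $R\otimes P$. In particular $\MU\to\MU\otimes P$ is an even cell complex between even rings, so it is quasismooth. It follows that $\MU_*(R\otimes P)\cong\MU_*R\otimes_{\MU_*}\MU_*P$ is even and quasismooth over $\MU_*R$. Since $\MU_*$ is a polynomial ring, passing to retracts gives (1) and (2). Then (3) follows from Proposition~\ref{prop:smooth}, and (4) follows from (2) and a filtered colimit.
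\end{proof}

\begin{recollection}\label{rec:base}
A \emph{cyclotomic base} is a ring $S$ together with an equivariant factorization of $\THH(S)\xrightarrow{\varphi}\THH(S)^{\tC}\to S^{\tC}$ through $\THH(S)\to S$ \cite[Definition 3.2.1]{HRW}. By adjunction, this is a lift of the resulting map $S\to S^{\tC}$ to $(S^{\tC})^{\hS}$. For any $S$-algebra $B$, it makes $\THH(B)\to\THH(B/S)$ a map of cyclotomic rings. Coproducts of cyclotomic bases are given by tensor products.

If $S\in\cP$, then $\pi_*S$ is torsion-free, so $S^{\tC}$ is even. Hence $(S^{\tC})^{\hS}\to S^{\tC}$ has even fiber, and $S$ admits the structure of a cyclotomic base by Lemma~\ref{lem:lift}.
\end{recollection}

\subsection{Steep resolutions}\label{sec:steep}

For a cosimplicial spectrum $Z^\bullet$, let $N^mZ$ be the fiber of the $m$th matching map. The fiber of $\Tot_mZ\to\Tot_{m-1}Z$ is $\Sigma^{-m}N^mZ$. By the Dold--Kan correspondence, $Z^m$ is the sum of $N^mZ$ and finitely many copies of $N^jZ$ with $j<m$. Moreover $N^m$ commutes with additive functors applied levelwise.

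\begin{definition}
We say that $Z^\bullet$ is \emph{steep} if $N^mZ$ is $2m$-connective for all $m\ge0$. A \emph{steep resolution} is a coaugmentation $Z\to Z^\bullet$ with $Z^\bullet$ steep and $Z\simeq\Tot Z^\bullet$.
\end{definition}

\begin{lemma}\label{lem:steep}
\begin{enumerate}
\item Steep cosimplicial spectra are closed under colimits, extensions, and levelwise tensor products. On them, $\Tot$ commutes with colimits.
\item An $\cir$-equivariant steep resolution remains a limit diagram after applying $(-)^{\hS}$, $(-)^{\tS}$, or $p$-completion, or the $p$-completion of either of the first two. A cyclotomic one remains a limit diagram after applying $\TC(-)\pc$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $N^m$ is exact and preserves colimits. The Dold--Kan decomposition writes $N^m(Z\otimes Z')$ as a finite sum of terms $N^aZ\otimes N^bZ'$ with $a+b\ge m$. This gives the closure properties. For steep $Z^\bullet$, the fiber of $\Tot Z\to\Tot_mZ$ is $(m+1)$-connective, and $\Tot_m$ is a finite limit. This proves (1).

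Fixed points and $p$-completion commute with all limits, and homotopy orbits commute with $\Tot$ by (1). The norm sequence and the formula $\TC\pc=\fib(\varphi-\can)$ of \cite{NS} now give (2).
\end{proof}

\begin{notation}
Let $D_m$ be the pointed cosimplicial set obtained from $[k]\mapsto\mathrm{Hom}_\Delta([m],[k])$ by collapsing the non-injective maps. For a spectrum $Y$, maps $Y\otimes D_m\to Z^\bullet$ are the same as maps $Y\to N^mZ$. The object $Y\otimes D_m$ vanishes in degrees below $m$ and is $Y$ in degree $m$. Its only nonzero normalized terms are $N^m=N^{m+1}=Y$, and its totalization is zero.
\end{notation}

\begin{lemma}\label{lem:attach}
Let $A\to A^\bullet$ be a steep resolution by rings. Let $Y$ be $(2m+1)$-connective, and let $Y\otimes D_m\to A^\bullet$ be a map. Then
\[
A\to A^\bullet\otimes_{\Sym(Y\otimes D_m)}\Sph
\]
is a steep resolution.
\end{lemma}

\begin{proof}
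The target has an exhaustive increasing filtration with graded pieces
\[
A^\bullet\otimes(\Sigma Y\otimes D_m)^{\otimes r}_{\mathrm h\Sigma_r},\qquad r\ge0.
\]
Since $\Sigma Y\otimes D_m$ is steep, so are these pieces. For any cosimplicial spectrum $Z^\bullet$ we have $\Tot(Z^\bullet\otimes D_m)\simeq\Tot_j\Tot_k(Z^j\otimes D_m^k)=0$, since the diagonal of $\Delta$ is initial. By Lemma~\ref{lem:steep}(1), the pieces with $r>0$ therefore have zero totalization, and the claim follows from the same lemma.
\end{proof}

\section{The motivic filtration}

In this section we prove parts (1)--(3) of Theorem~\ref{thm:main}, along with Theorem~\ref{thm:even}.

\subsection{Resolutions by surjections}

\begin{notation}
Let $\cT$ be the category of surjections $S\to B$ in $\cE$. Equivalently, these are the maps of connective rings for which $B$ and $\fib(S\to B)$ are even. Let $\cT^\cyc$ be the category of such surjections with a cyclotomic base structure on $S$. We write $\cT_R$ and $\cT^\cyc_R$ for the categories of objects equipped with a map $R\to B$, and $\cE_R$ for the category of connective even $R$-algebras.

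For any map of rings, put
\[
\Theta(S\to B)=\THH(B/S)=\THH(B)\otimes_{\THH(S)}S.
\]
The functor $\Theta$ preserves colimits.
\end{notation}

\begin{proposition}\label{prop:res}
For every connective ring $R$, there is a cosimplicial object $X^\bullet=(S^\bullet\to B^\bullet)$ of $\cT_R$ with the following properties.
\begin{enumerate}
\item The functors $X^\bullet:\Delta\to\cT_R$ and $B^\bullet:\Delta\to\cE_R$ are initial.
\item Both $\THH(B^\bullet/S^\bullet)$ and $\THH(B^\bullet)$ are steep resolutions of $\THH(R)$.
\item The object $X^\bullet$ lifts to $\cT_R^\cyc$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the category of arrows $S\to B$ of rings and write $F=\fib(S\to B)$. For a spectrum $Y$, consider the arrows
\[
I(Y)=(\Sph\to\Sym Y),\qquad J(Y)=(\Sym Y\to\Sph).
\]
Maps out of $I(Y)$ correspond to maps $Y\to B$, and maps out of $J(Y)$ correspond to maps $Y\to F$. Attaching cells of type $I$ or $J$ along $Y$ means pushing out along the augmentation of $I(Y)$ or $J(Y)$ to the initial arrow. Type $I$ changes only $B$, and type $J$ changes only $S$. Since $\THH(\Sym Y)=\Sym(\cir_+\otimes Y)$, we have equivalences of underlying rings
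\begin{equation}\label{eq:cells}
\Theta I(Y)\simeq\Sym(\cir_+\otimes Y),\qquad \Theta J(Y)\simeq\Sym(\Sigma^2Y).
\end{equation}

\emph{The construction.} Begin with the constant cosimplicial object on $\Sph\to R$. At stage $m\ge0$ we attach cells along objects $Y\otimes D_m$, which leaves the degrees below $m$ unchanged. Suppose that $X^j\in\cT$ for $j<m$ and that $B^\bullet$ is a steep resolution of $R$. Then the odd homotopy groups of $B^m$ and $F^m$ are those of $N^mB$ and $N^mF$. Stage $m$ has two steps.
\begin{enumerate}
\item[(a)] Choose a sum $Y$ of odd spheres and a map $Y\to N^mB$ that hits all odd homotopy. Attach cells of type $I$ along $Y\otimes D_m$, and repeat countably often. Since $B^\bullet$ is steep, we can take each $Y$ to be $(2m+1)$-connective. By Lemmas~\ref{lem:attach} and \ref{lem:steep}, $B^\bullet$ remains a steep resolution. At the end, $B^m$ is even.
\item[(b)] Do the same with $N^mF$ and cells of type $J$. At the end, $F^m$ is even, so $X^m\in\cT$.
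\end{enumerate}
Let $X^\bullet$ be the colimit over all stages.

\emph{A bound in step (b).} We claim that there each $Y$ can be taken $(2m-1)$-connective. This is clear for $m=0$. Let $L^j$ be the value of $S^j$ at the start of stage $j$. Thus $L^0=\Sph$, and $L^j\to S^j$ is an even cell complex.

We first show by induction that $L^m$ is even for $m\ge1$. In cosimplicial degree $m$, stage $j<m$ pushes out along one copy of $L^j\to S^j$ for each injection $[j]\to[m]$. So $L^m$ is obtained from $(S^0)^{\otimes m+1}$ by pushouts along the maps $L^j\to S^j$ with $0<j<m$. The ring $(S^0)^{\otimes m+1}$ is even by Corollary~\ref{cor:tensor}. The maps are flat on homotopy groups by the inductive hypothesis and Proposition~\ref{prop:smooth}. Hence $L^m$ is even.

It follows that at the start of step (b) the group $\pi_{2k-1}N^mF$ is a quotient of $\pi_{2k}N^mB$, and so vanishes for $k<m$. Attaching cells of dimension at least $2m$ to $S^m$ does not change $\pi_iF^m$ for $i\le2m-2$. The claim therefore holds throughout step (b).

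\emph{Proof of (1).} The value of $X^m$ at the start of stage $m$ is the $m$th latching object of $X^\bullet$ under $(\Sph\to R)$. A map from it to an object $T\in\cT_R$ extends to $X^m$, because the obstructions lie in odd homotopy groups of the target and the fiber of $T$. So the matching maps of $\Map(X^\bullet,T)$ are surjective on $\pi_0$, and \S\ref{sec:conv}(3) applies. The same argument works for $B^\bullet$.

\emph{Proof of (2).} By \eqref{eq:cells}, stage $m$ changes $\Theta(X^\bullet)$ by attaching cells along $\cir_+\otimes Y\otimes D_m$ in step (a) and along $\Sigma^2Y\otimes D_m$ in step (b). The spectra $\cir_+\otimes Y$ and $\Sigma^2Y$ that occur are $(2m+1)$-connective, so Lemmas~\ref{lem:attach} and \ref{lem:steep} apply. Omitting the cells of type $J$ gives the statement for $\THH(B^\bullet)$.

\emph{Proof of (3).} Each $S^m$ is even projective. As in Recollection~\ref{rec:base}, the map $((S^\bullet)^{\tC})^{\hS}\to(S^\bullet)^{\tC}$ therefore has levelwise even fiber. The cosimplicial ring $S^\bullet$ is built by attaching cells along objects $Y\otimes D_m$ with $Y$ a sum of odd spheres. The obstructions to lifting $S^\bullet\to(S^\bullet)^{\tC}$ are maps from such $Y$ to $N^m$ of the fiber, and these vanish.
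\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\Gamma$ be the trivial group or $\cir$, and work with rings with $\Gamma$-action. Starting from the constant object $A$, carry out only step (a) above, attaching cells along $\Gamma_+\otimes Y\otimes D_m$. By Lemma~\ref{lem:attach}, the result is a steep resolution $A\to B^\bullet$ by even rings with $\Gamma$-action. Equivariant maps from $\Gamma_+\otimes Y$ to an even ring are null. So, as before, $B^\bullet$ is initial in the category of even rings with $\Gamma$-action under $A$. The three filtrations are thus the totalizations of the double-speed Postnikov filtrations of $B^\bullet$, $(B^\bullet)^{\hS}$, and $(B^\bullet)^{\tS}$. We conclude by Lemma~\ref{lem:steep}(2) and \S\ref{sec:conv}(4).
\end{proof}

\subsection{The Frobenius}

To construct the Frobenius, we show that the limit in Definition~\ref{def:mot} can be taken over $\cT_R^\cyc$. The argument also handles two subcategories needed in \S\ref{sec:comp}.

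\begin{notation}\label{not:U}
Let $\cT^0\subseteq\cT$ and $\cT^{0,\cyc}\subseteq\cT^\cyc$ be the full subcategories on which $S\in\cP$ and $B$ is ($p$-)quasisyntomic.

Let $R$ be connective with $\MU_*R$ even. Choose $P\in\cP$. When $R$ is even, we also allow $P=\Sph$. Choose a surjection $P'\to R\otimes P$ with $P'\in\cP$, and choose a cyclotomic base structure on $S=P\otimes P'$. This gives an object $U=(S\to R\otimes P)$ of $\cT^\cyc_R$, with \v{C}ech nerve
\[
U^\bullet=(S^{\otimes\bullet+1}\to R\otimes P^{\otimes\bullet+1}).
\]
\end{notation}

\begin{proposition}\label{prop:cech}
In this situation, let $G$ be a functor from $\cT$ to a complete category. For $\cC=\cT_R$ and $\cC=\cT_R^\cyc$, restriction gives an equivalence
\[
\lim_{\cC}G\simeq\Tot G(U^\bullet).
\]
If $R$ is chromatically ($p$-)quasisyntomic, the same holds for $\cC=\cT^0_R$ and $\cC=\cT_R^{0,\cyc}$.
\end{proposition}

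\begin{proof}
In each case $U\in\cC$, by Corollary~\ref{cor:tensor}. For $T=(S'\to B')$ in $\cC$, the coproduct $T\sqcup U=(S'\otimes S\to B'\otimes P)$ lies in $\cC$ as well. Indeed, Corollary~\ref{cor:tensor} gives the required conditions on the two rings. The map is surjective because $S'\otimes P\to B'\otimes P$ is a flat base change of $S'\to B'$.

There is a map $U\to T$ in $\cT_R$. To find one, use Lemma~\ref{lem:lift} to choose a map $P\to B'$, and then to lift $S\to R\otimes P\to B'$ to $S'$. This map need not respect cyclotomic base structures, but $G$ does not depend on them. The coaugmented cosimplicial object $T\to T\sqcup U^\bullet$ is therefore split in $\cT$, and $G(T)\simeq\Tot G(T\sqcup U^\bullet)$.

Now take the limit over $T\in\cC$. The functor $\cC\to\cC_{U^m/}$ given by $T\mapsto T\sqcup U^m$ is a left adjoint, so it is initial. Hence $\lim_TG(T\sqcup U^m)\simeq G(U^m)$, which proves the claim.
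\end{proof}

\begin{construction}\label{con:frob}
The functor $\fil^\star_\mot E$ is the right Kan extension of $\tau_{\ge2\star}E$ along the functor $(S\to B)\mapsto B$ from $\cT$ to connective rings. It maps to the corresponding right Kan extension from $\cT^\cyc$. This map is an equivalence on $\cE$, by Proposition~\ref{prop:cech}. Both functors are right Kan extended from $\cE$, so it is an equivalence on all connective rings.

On $\cT^\cyc$, the ring $\THH(B/S)\pc$ is naturally connective and cyclotomic. By \cite{NS}, we have natural ring maps $\varphi,\can:\TC^-(B/S)\pc\to\TP(B/S)\pc$. Applying $\tau_{\ge2\star}$ and taking the limit over $\cT^\cyc_R$, we obtain natural maps of filtered $\E_\infty$-rings
\[
\varphi,\can:\fil^\star_\mot\TC^-(R)\pc\to\fil^\star_\mot\TP(R)\pc.
\]
We define $\fil^\star_\mot\TC(R)\pc$ to be their equalizer.
\end{construction}

\subsection{Convergence}

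\begin{recollection}\label{rec:TC}
If $Z$ is a $c$-connective $p$-complete cyclotomic spectrum, then $\TC(Z)$ is $(c-1)$-connective. Moreover $\TC(-)\pc$ commutes with geometric realizations of connective cyclotomic spectra \cite[Lemma 2.5, Corollary 2.6]{CMM}. We write
\[
\Phi^n(Z)=\fib\big(\varphi-\can:\tau_{\ge2n}Z^{\hS}\to\tau_{\ge2n}Z^{\tS}\big).
\]
The group $\pi_i\Phi^n(Z)$ is $\pi_i\TC(Z)$ for $i\ge2n$, a subgroup of it for $i=2n-1$, and zero otherwise. Thus $\Phi^n(Z)$ is $(\max(2n,c)-1)$-connective.
\end{recollection}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Choose $X^\bullet$ as in Proposition~\ref{prop:res} and put $Z^\bullet=\Theta(X^\bullet)$. Then
\[
\fil^\star_\mot E(R)\simeq\Tot\tau_{\ge2\star}E(B^\bullet/S^\bullet).
\]
By \S\ref{sec:conv}(4), this is complete with underlying object $\Tot E(B^\bullet/S^\bullet)$. That object is $E(R)$ by Lemma~\ref{lem:steep}(2), which proves (1).

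The maps $\THH(R)\to\Theta(T)$ for $T\in\cT_R^\cyc$ are cyclotomic. So the maps of Construction~\ref{con:frob} induce the usual Frobenius and canonical maps on underlying objects. Thus (2) follows from (1).

For (3), we may assume $n\geq 0$, as the same estimates are only stronger for $n<0$. The spectrum $N^m(\tau_{\ge2n}Z^\bullet)=\tau_{\ge2n}N^mZ$ is $\max(2n,2m)$-connective. Since $\max(2n,2m)-m$ is at least $n$ and tends to infinity with $m$, the totalization is $n$-connective.

For $\TC$, lift $X^\bullet$ to $\cT^\cyc_R$. Restricting the limit over $\cT_R^\cyc$ to $X^\bullet$ is compatible with $\varphi$ and $\can$. It is an equivalence, because the same is true over $\cT_R$. Hence $\fil^n_\mot\TC(R)\pc\simeq\Tot\Phi^n((Z^\bullet)\pc)$. By Recollection~\ref{rec:TC}, the $m$th normalized term is $(\max(2n,2m)-1)$-connective, so the totalization is $(n-1)$-connective.

Finally, each graded piece is a limit of $(2n+1)$-truncated spectra, which gives the upper bounds.
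\end{proof}

\section{Comparison theorems}\label{sec:comp}

In this section we compare our filtration with that of Hahn--Raksit--Wilson, and then construct the derived variant.

\subsection{Chromatically quasisyntomic rings}

\begin{recollection}\label{rec:qreg}
Let $(S\to B)\in\cT^0$. By Corollary~\ref{cor:tensor}(1) and \cite[Proposition 4.1.4]{HRW}, this is a ($p$-)quasiregular quotient. So \cite[Proposition 4.2.5]{HRW} and its proof give the following.

If $B$ is quasisyntomic, then $\THH(B/S)$ is even. The group $\pi_{2n}\THH(B/S)$ has a natural finite filtration whose $i$th graded piece, for $0\le i\le n$, is the part of the derived divided power
\[
\mathrm L\Gamma^i_{\pi_*B}\big(\Sigma^{-1}\mathrm L_{\pi_*B/\pi_*S}\big)
\]
in internal degree $2n-2i$. If $B$ is $p$-quasisyntomic, the same holds after $p$-completion, and $\THH(B/S)\pc$ has bounded $p$-power torsion.
\end{recollection}

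\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $F_\ev(R)$ be the filtration of \cite{HRW} on $E(R)$. In the $p$-complete case, read $\Theta$ as its $p$-completion. By Recollection~\ref{rec:qreg}, $\Theta$ carries $\cT^0_R$ into the category indexing $F_\ev(R)$. Restriction of limits gives natural maps
\begin{equation}\label{eq:zigzag}
\fil^\star_\mot E(R)\longrightarrow\lim_{\cT^0_R}\tau_{\ge2\star}E\longleftarrow F_\ev(R).
\end{equation}
Choose $U=(S\to R\otimes P)$ as in Notation~\ref{not:U}, with $P\in\cP$. By Proposition~\ref{prop:cech}, the first two terms are both $\Tot\tau_{\ge2\star}E(U^\bullet)$. Now $\Theta(U^\bullet)$ is the \v{C}ech nerve of $\THH(R)\to\Theta(U)$. By \S\ref{sec:conv}(3), it remains to show that any map $\THH(R)\to C$ with $C$ even extends over $\Theta(U)$, and likewise for equivariant maps. Choose a map $P\to C$.

In the non-equivariant case, the composite $\THH(P)\to P\to C$ extends the given map to $\THH(R\otimes P)$. Its restriction to $\THH(S)$ is adjoint to a map from $S$ to the free loop ring $C^{\cir}$. The inclusion of constant loops $C\to C^{\cir}$ has even fiber $\Sigma^{-2}C$, so this map lifts to $C$ by Lemma~\ref{lem:lift}. A lift is a factorization through $\THH(S)\to S$, and so gives the extension to $\Theta(U)$.

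In the equivariant case, $P\to C$ is adjoint to an equivariant map $\THH(P)\to C$, which again extends the given map to $\THH(R\otimes P)$. An equivariant factorization of $\THH(S)\to C$ through $S$ is a lift of $S\to C$ to $C^{\hS}$. It exists because $C^{\hS}\to C$ has even fiber. Thus both maps in \eqref{eq:zigzag} are equivalences.

It remains to compare the Frobenius maps. By \cite[Corollary 2.2.18, Theorem 4.2.9]{HRW} and their proofs, the $p$-complete even filtrations on $\TC^-(R)$ and $\TP(R)$ do not change if the limits are taken over even \emph{cyclotomic} rings. This is how their filtered Frobenius is defined. By Construction~\ref{con:frob} and Proposition~\ref{prop:cech}, the other two terms of \eqref{eq:zigzag} do not change if we use $\cT^\cyc_R$ and $\cT^{0,\cyc}_R$. In this form, both maps of \eqref{eq:zigzag} commute with $\varphi$ and $\can$. Passing to equalizers gives the statement for $\TC$.
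\end{proof}

\subsection{The derived filtration}

Throughout this subsection, $E$ is $\THH$ or $\TC(-)\pc$, and $H=\fil^\star_\mot E$. In the second case, ``quasisyntomic'' means $p$-quasisyntomic and $\Theta$ is $p$-completed. We write $G$ for $\tau_{\ge2\star}$ in the first case and for $\Phi^\star$ in the second.

\begin{construction}\label{con:der}
Call an augmented simplicial object $Q_\bullet\to B$ of $\cE$ a \emph{resolution} if its matching maps are surjections. By induction on the degree, the matching objects are then even and commute with $\pi_*$. So it is equivalent to ask that $\pi_*Q_\bullet\to\pi_*B$ be a simplicial resolution. In particular $|Q_\bullet|\simeq B$.

Every $B\in\cE$ has a resolution $P_\bullet$ by objects of $\cP$. Take $P_k$ to be the tensor product of the latching object with an even projective ring that surjects onto the matching object. The latching object is a tensor product of the rings chosen earlier, so $P_k\in\cP$.

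Let $LH$ be the left Kan extension of $H|_{\cP}$ to $\cE$. For $P\in\cP$ and any resolution $Q_\bullet\to B$, Lemma~\ref{lem:lift} shows that $\Map(P,Q_\bullet)\to\Map(P,B)$ is a hypercover, and hence a colimit diagram. It follows that $LH(B)\simeq|H(P_\bullet)|$, and that $LH$ takes all resolutions to colimit diagrams.

We define $\fil^\star_\der E$ to be the right Kan extension of $LH$ from $\cE$ to all connective rings. Since $H$ is right Kan extended from $\cE$, the map $LH\to H|_{\cE}$ induces a map $\fil^\star_\der E\to H$.
\end{construction}

\begin{proposition}\label{prop:LKE}
If $B\in\cE$ is quasisyntomic, then $LH(B)\to H(B)$ is an equivalence.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}(3), the $n$th stage of each side is $(n-1)$-connective. So both are complete, and it suffices to treat $\gr^n$ for a fixed $n$.

Choose a resolution $P_\bullet\to B$ by objects of $\cP$, and give each $P_j$ the structure of a cyclotomic base. Put
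\[
S_k=\bigotimes_{j\ge0}\ \bigotimes_{[k]\to[j]}P_j.
\]
This is a simplicial cyclotomic base with terms in $\cP$. The structure maps of $P_\bullet$ define a levelwise surjection of simplicial rings $S_\bullet\to P_\bullet$. Set
\[
Y_k^m=\Theta(S_k^{\otimes m+1}\to P_k),\qquad Z_k^m=\Theta(S_k^{\otimes m+1}\to B).
\]
These are even cyclotomic rings. By Proposition~\ref{prop:cech} with $P=\Sph$, the map $LH(B)\to H(B)$ is the realization in $k$ of
\begin{equation}\label{eq:bisimp}
\Tot G(Y_k^\bullet)\to\Tot G(Z_k^\bullet).
\end{equation}

We first show that realization commutes with these totalizations on $\gr^n$. The object $Y_k^\bullet$ is the \v{C}ech nerve of a base change of $\THH(S_k)\to S_k$. This map has $2$-connective cofiber, so $Y_k^\bullet$ is steep. The same holds for $Z_k^\bullet$. For an even spectrum $V$, the homotopy groups of $\gr^nG(V)$ are $\pi_{2n}V$ in the first case, and $\pi_{2n}\TC(V)$ and $\pi_{2n-1}\TC(V)$ in the second. If $V$ is $2m$-connective with $m>n$, they vanish, using Recollection~\ref{rec:TC}. So on $\gr^n$ both totalizations in \eqref{eq:bisimp} equal the finite limit $\Tot_n$, which commutes with realization.

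It now suffices to show, for fixed $m$, that $|\gr^nG(Y^m_\bullet)|\to|\gr^nG(Z^m_\bullet)|$ is an equivalence. Put $T_\bullet=\pi_*S_\bullet^{\otimes m+1}$. Cotangent complexes and derived divided powers commute with geometric realizations of animated rings and connective modules, and $|\pi_*P_\bullet|\simeq\pi_*B$. So the maps
\[
\mathrm L\Gamma^i(\Sigma^{-1}\mathrm L_{\pi_*P_\bullet/T_\bullet})\to\mathrm L\Gamma^i(\Sigma^{-1}\mathrm L_{\pi_*B/T_\bullet})
\]
become equivalences after realization. These objects are connective, so the same holds after levelwise $p$-completion. By Recollection~\ref{rec:qreg}, each map $\pi_{2j}Y^m_\bullet\to\pi_{2j}Z^m_\bullet$ is a weak equivalence of simplicial abelian groups. This finishes the case of $\THH$.

For a connective even spectrum $V$ with $\cir$-action, the groups $\pi_{2n}V^{\hS}$ and $\pi_{2n}V^{\tS}$ are naturally limits of towers of surjections, whose successive kernels are groups $\pi_{2j}V$. By the Milnor sequence for towers of chain complexes, $Y_\bullet^m\to Z_\bullet^m$ induces weak equivalences on $\pi_{2n}(-)^{\hS}$ and $\pi_{2n}(-)^{\tS}$. Taking the fiber of $\varphi-\can$ finishes the case of $\TC$.
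\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:der}]
(1) For $B\in\cE$, the filtration $LH(B)$ is complete by connectivity. Completeness passes to limits, so $\fil^\star_\der E(R)$ is complete.

Let $n\le0$. For a connective even $p$-complete cyclotomic spectrum $V$, Recollection~\ref{rec:TC} gives $\Phi^n(V)\simeq\TC(V)$. By Proposition~\ref{prop:cech}, it follows in both cases that the $n$th stage of $H(P)$ is $E(P)$ for $P\in\cP$. So the $n$th stage of $LH(B)$ is $|E(P_\bullet)|\simeq E(B)$. With $B^\bullet$ as in Proposition~\ref{prop:res}, Lemma~\ref{lem:steep}(2) now gives
\[
\fil^n_\der E(R)\simeq\Tot E(B^\bullet)\simeq E(R).
\]

(2) Choose $P\in\cP$. The ring $R\otimes P$ maps to every object of $\cE_R$. By Corollary~\ref{cor:tensor}, its \v{C}ech nerve $R\otimes P^{\otimes\bullet+1}$ consists of even quasisyntomic rings. Both filtrations are therefore totalizations of their values on this \v{C}ech nerve, where they agree by Proposition~\ref{prop:LKE}.

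(3) Let $A_\bullet\to R$ be a simplicial resolution by polynomial $\Z$-algebras. It is a resolution in the sense of Construction~\ref{con:der}, so
\[
\fil^\star_\der E(R)\simeq|LH(A_\bullet)|\simeq|H(A_\bullet)|.
\]
By Theorem~\ref{thm:main}(4) and \cite[Theorems 5.0.3, 5.0.4]{HRW}, the restriction of $H$ to polynomial rings is the motivic filtration of \cite{Morin,BL}, respectively \cite{BMS}. The filtrations named in the statement are the left Kan extensions of these, and so are also given by $|H(A_\bullet)|$.
\end{proof}

\section{Counterexamples}

In this section we prove Theorem~\ref{thm:counter}. We find a class in $\pi_4\TC^-$ that vanishes in every even ring, but whose Frobenius is visible in the ring itself. The invariants $\THH$, $\TC^-$, and $\TP$ of $\F_p$-algebras are already $p$-complete, so we omit completions on them.

\subsection{A formula for the Frobenius}

\begin{recollection}
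Let $A$ be a perfect $\F_p$-algebra and $W=W(A)$. Write $\delta(f)=(\varphi(f)-f^p)/p$ for $f\in W$. By \cite[Propositions 6.2, 6.3]{BMS}, there are generators $t$ and $\mu$ of degrees $-2$ and $2$, which we take to come from $\F_p$, such that
\[
\pi_*\TC^-(A)=W[\mu,t]/(\mu t-p),\qquad\pi_*\TP(A)=W[t^{\pm1}].
\]
The Frobenius is semilinear for the Witt vector Frobenius, and $\varphi(\mu)=t^{-1}$. For any equivariant $\THH(\F_p)$-module $M$, there is a natural cofiber sequence
\[
\Sigma^{-2}M^{\hS}\xrightarrow{\ t\ }M^{\hS}\to M
\]
\cite[Lemma 2.2.12]{HRW}. We write $\partial:\pi_iM\to\pi_{i+1}M^{\hS}$ for its boundary map.

For a discrete $\F_p$-algebra $R$, let $\rho:\TP(R)\to R^{\tS}$ be the map induced by $\THH(R)\to R$, where $R$ has the trivial action. We have $\pi_*R^{\tS}=R[t^{\pm1}]$.
\end{recollection}

Let $R=A/I$, and let $J$ be the kernel of $W\to R$. Since $\pi_1\THH(R)=\Omega^1_R=0$, multiplication by $t$ is injective on $\pi_2\TC^-(R)$. So for $f\in J$ there is a unique class $\sigma(f)\in\pi_2\TC^-(R)$ with $t\sigma(f)=f$.

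\begin{lemma}\label{lem:theta}
For $f\in J$, we have $\rho\varphi(\sigma f)=\delta(f)\,t^{-1}$ in $R[t^{\pm1}]$.
\end{lemma}

\begin{proof}
Write $\rho\varphi(\sigma f)=\theta(f)t^{-1}$. By uniqueness, $\sigma$ is $W$-linear and natural in $(A,I)$. So $\theta$ is additive and natural, and $\theta(gf)=g^p\theta(f)$ for $g\in W$. Also $\sigma(p)=\mu$, so $\theta(p)=1$.

We claim that $\theta([a])=0$ for $a\in I$. By naturality we may take $A=\F_p[z^{1/p^\infty}]$, $I=(z)$, and $a=z$. Write $\theta([z])=\sum_{0\le e<1}c_ez^e$. Compute $\theta([\lambda z])$ for the pair $(\F_p[\lambda^{1/p^\infty},z^{1/p^\infty}],(z))$ in two ways. Naturality for $z\mapsto\lambda z$ gives $\sum c_e\lambda^ez^e$, while semilinearity gives $\lambda^p\sum c_ez^e$. Hence all $c_e$ vanish.

Any $f\in J$ has the form $[a]+pg$ with $a\in I$. Then $\theta(f)=g^p$ in $R$, and $\delta(f)\equiv\varphi(g)\equiv g^p$ modulo $p$.
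\end{proof}

\subsection{A Frobenius that is not filtered}

Let $N=p^3-1$ and $A=\F_p[x_i^{1/p^\infty},y_i^{1/p^\infty}:1\le i\le N]$. In $W=W(A)$, put
\[
m_i=[x_iy_i],\qquad q=\sum_im_i,\qquad J=\big(p,\ [x_i]^p,\ [y_i]^p,\ q,\ \delta(q)\big).
\]
Let $K_\infty=W/J$, and let $h\in K_\infty$ be the class of $\delta(\delta(q))$. Note that $q$, $\delta(q)$, and $\delta(\delta(q))$ are integer polynomials in the $m_i$ without constant term. For $r\ge0$, put
\[
K_r=\F_p[x_i^{1/p^r},y_i^{1/p^r}]/(x_i^p,y_i^p,q,\delta(q)).
\]
These are finite local rings with residue field $\F_p$. The ring $K_\infty$ is their colimit and is free over each of them, and $h\in K_0$.

\begin{lemma}\label{lem:h}
We have $h^p=0$ and $h^{p-1}\ne0$.
\end{lemma}

\begin{proof}
The first claim holds because $m_i^p=0$ in $K_0$. For the second, grade $K_0$ by $\Z^N$, with $\deg x_i=-\deg y_i$ the $i$th basis vector. The part of degree zero is $\F_p[m_i]/(m_i^p,q,\delta(q))$. It therefore suffices to show that $\delta(\delta(q))^{p-1}$ does not lie in the ideal $(q,\delta(q))$ of $D=\F_p[m_i]/(m_i^2)$.

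We compute in the torsion-free ring $\Z_{(p)}[m_i]/(m_i^2)$, where $\varphi(m_i)=m_i^p=0$. There $\delta(a)=-a^p/p$ for any $a$ without constant term. Also $q^k=k!\,e_k$, where $e_k$ is the $k$th elementary symmetric polynomial. Put $d=(p-1)p^2$, so that $d!$ has $p$-adic valuation $p^2-1$. Then $\delta(q)$ is a unit multiple of $e_p$, and
\[
\delta(\delta(q))^{p-1}=\pm q^d/p^{p^2-1}
\]
is a unit multiple of $e_d$. We must show that $e_d\notin(e_1,e_p)$ in $D$.

Let $\ell:D\to\F_p$ be the linear map sending each squarefree monomial of degree $d$ to $1$ and all others to $0$. For a squarefree monomial $m$ of degree $d-j$, we have
\[
\ell(me_j)=\binom{N-d+j}{j}=\binom{p^2-1+j}{j}.
\]
By Lucas's theorem, this is zero for $j=1$ and $j=p$, and nonzero for $j=d$. So $\ell$ kills $(e_1,e_p)$ but not $e_d$.
\end{proof}

\begin{proposition}\label{prop:w}
For some $r$, the ring $K=K_r$ has a class $z\in\pi_3\THH(K)$ such that $w=\partial z\in\pi_4\TC^-(K)$ satisfies $\rho\varphi(w)=h\,t^{-2}$.
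\end{proposition}

\begin{proof}
The definition of $\delta(q)$ is the relation
\[
p\cdot\delta(q)+q\cdot q^{p-1}-\sum_i[x_i]^p\cdot[y_i]^p=0
\]
in $W$, in which every displayed factor lies in $J$. Define
\[
w=\sigma(p)\,\sigma(\delta(q))+\sigma(q)\,\sigma(q^{p-1})-\sum_i\sigma([x_i]^p)\,\sigma([y_i]^p)\in\pi_4\TC^-(K_\infty).
\]
The relation says that $t^2w=0$. Since $t$ is injective on $\pi_2$, we get $tw=0$. So $w=\partial z$ for some $z\in\pi_3\THH(K_\infty)$.

In $K_\infty$ we have $\delta(p)=1$, $\delta(q)=0$, and $\delta([x_i]^p)=0$. Lemma~\ref{lem:theta} therefore gives $\rho\varphi(w)=h\,t^{-2}$. Since $\THH$ commutes with filtered colimits, $z$ comes from some $K_r$. The formula then holds in $K_r[t^{\pm1}]$, because $K_r\to K_\infty$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Take $K$ and $w$ as in Proposition~\ref{prop:w}. Every even ring under $\THH(K)$ is a module over $\F_p$, so it is $p$-complete with bounded $p$-power torsion. The two filtrations are therefore $\fil^\star_{\ev,\hS}$ and $\fil^\star_{\ev,\tS}$. By Theorem~\ref{thm:even}, their underlying objects are $\TC^-(K)$ and $\TP(K)$.

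For any equivariant map $\THH(K)\to C$ with $C$ even, $z$ maps to zero, and so $w$ maps to zero in $\pi_4C^{\hS}$. The cofiber of $\fil^3_{\ev,\hS}\THH(K)\to\TC^-(K)$ is $\lim_C\tau_{\le4}C^{\hS}$, whose $\pi_4$ is $\lim_C\pi_4C^{\hS}$. Hence $w$ lifts to $\fil^3_{\ev,\hS}\THH(K)$.

On the other hand, $K$ with the trivial action is even. So $\rho$ carries $\fil^3_{\ev,\tS}\THH(K)$ into $\tau_{\ge6}K^{\tS}$. Since $\rho\varphi(w)=ht^{-2}$ is a nonzero class of degree $4$, the class $\varphi(w)$ does not lift to $\fil^3_{\ev,\tS}\THH(K)$.
\end{proof}

\subsection{A filtration on $\TC$ that does not converge}

\begin{lemma}\label{lem:dies}
Let $\THH(K)\to C$ be a map of cyclotomic rings, with $C$ even, bounded below, and $p$-complete. Then $h$ maps to zero in $\pi_0C$.
\end{lemma}

\begin{proof}
The map $\can:\pi_0\TC^-(K)\to\pi_0\TP(K)$ is an isomorphism, since $\THH(K)$ is connective. Let $\tilde h$ be the preimage of $t^2\varphi(w)$. By Proposition~\ref{prop:w}, $\tilde h$ maps to $h$ in $\pi_0\THH(K)=K$. The class $w$ vanishes in $C^{\hS}$, so $\varphi(w)$ vanishes in $C^{\tS}$. As $C$ is even, $\pi_0C^{\hS}\to\pi_0C^{\tS}$ is injective. So $\tilde h$ vanishes in $C^{\hS}$, and $h$ vanishes in $C$.
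\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
Let $\Lambda=\F_p[\varepsilon]/(\varepsilon^p)$. By Lemma~\ref{lem:h}, the map $\Lambda\to K$ with $\varepsilon\mapsto h$ is injective. It splits as a map of $\Lambda$-modules, since $\Lambda$ is self-injective. Put
\[
R_0=\colim_n\ \F_p[a_n,b_1,\dots,b_n]/(a_n^p,b_1^p,\dots,b_n^p),\qquad a_{n-1}\mapsto a_nb_n.
\]
Then $a_0=a_nb_1\cdots b_n$ is nonzero in $R_0$. Let $R_j$ be the underived tensor product $R_{j-1}\otimes_\Lambda K$, formed along $\varepsilon\mapsto b_j$, and let $R=\colim_jR_j$. The transition maps are injective, so $a_0\ne0$ in $R$. Moreover $R=\F_p\oplus\mathfrak m$, where the ideal $\mathfrak m$ is killed by a fixed power of Frobenius.

Consider the unit $u=1+a_0$. It is a nontrivial element of the relative $\mathrm K$-group $\mathrm K_1(R,\mathfrak m)=1+\mathfrak m$. This is a $p$-group of bounded exponent, so $u$ remains nontrivial in $\pi_1\mathrm K(R,\mathfrak m)\pc$. For a henselian pair, the trace from relative $\mathrm K$-theory to relative $\TC$ is a $p$-adic equivalence \cite[Theorem A]{CMM}. Since $R\to\F_p$ splits, the class $\mathrm{tr}(u)\in\pi_1\TC(R)\pc$ is nonzero.

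We show that this class dies in the underlying object of $\fil^\star_{\ev,p,\TC}\THH(R)$. By \S\ref{sec:conv}(4), that object is $\lim_C\TC(C)$, taken over the even cyclotomic rings $C$ that index the filtration. Each $b_j$ is the image of $h$ under a map $K\to R$. By Lemma~\ref{lem:dies}, all the $b_j$ therefore vanish in each $\pi_0C$. Define an $R$-module
\[
M=\colim\big(R\xrightarrow{b_1}R\xrightarrow{b_2}R\to\cdots\big),
\]
and let $f:M\to R$ be multiplication by $a_n$ on the $n$th term, for $n\ge0$. Let $R'$ be the pushout $R\otimes_{\Sym_R(M)}R$ of the two maps of $\E_\infty$-$R$-algebras classified by $f$ and by $0$. It is connective, and $u=1$ in $\pi_0R'$. So $\mathrm{tr}(u)$ vanishes in $\pi_1\TC(R')\pc$.

For each $C$ we have $C\otimes_RM=0$, and hence $C\otimes_RR'\simeq C$. The $C$-algebra $C\otimes_{\THH(R)}\THH(R')$ is a colimit over $\cir$ of $C$-algebras equivalent to $C\otimes_RR'$. So the natural cyclotomic map $C\to C\otimes_{\THH(R)}\THH(R')$ is an equivalence. It follows that $\TC(R)\pc\to\lim_C\TC(C)$ factors through $\TC(R')\pc$, and thus kills $\mathrm{tr}(u)$.
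\end{proof}

\end{document}
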